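\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=blue!60!black]{hyperref}
\usepackage{xcolor}
\usepackage[capitalize]{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\Up}{\overline{\mathbb E}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\PR}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\rk}{\mathsf r}

\title{When is betting lossless?\\ Time-sensitive anytime-valid testing of composite nulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
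\maketitle

\begin{abstract}
\noindent Testing by betting assembles a sequential test from one-round bets. For a simple null, Clerico, Wegel, Azangulov and Rebeschini showed that this costs nothing when the goal is to maximise an expected reward of the rejection time. We determine exactly how far this equivalence extends. For an arbitrary composite i.i.d.\ null and a simple alternative, it holds for all rewards and levels if and only if there is a least favourable likelihood ratio. When one exists, every sequential test is matched by a single Markov betting policy for all rewards at once, including unbounded ones. When none exists, betting is strictly suboptimal at every sufficiently large deadline, for a suitable level. No convexity, compactness or moment condition is needed. For exponentially decaying rewards, we also find the optimal exponent for every null, and show that a R\'enyi projection determines the optimal value for convex nulls, including its leading constant under mild conditions.
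\end{abstract}

\section{Introduction}
Anytime-valid tests let a statistician monitor an experiment and stop it at will, without losing control of the type-I error. Many of them are built by betting: a player stakes their wealth on one observation at a time, through bets that are not profitable under the null, and rejects upon becoming rich. This makes the design of a test a control problem. It also restricts the tests under consideration. A bettor is protected against a null law that changes from round to round in response to the data, whereas an i.i.d.\ null only asks for protection against a fixed law. One would like to know when this extra protection is free.

\citet{clerico2026time} study the question for \emph{time-sensitive} testing, where a procedure is scored by the expected reward of its rejection time. For non-negative rewards, they prove that policies depending only on time and wealth suffice (their Theorem~1), and that for a simple null these policies achieve the same value as general e-processes (their Theorem~2). They leave open the treatment of unbounded rewards, and ask whether composite nulls admit a projection principle.

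For composite nulls, the known comparisons are of three kinds. Some concern the conditional version of the null, for which betting is a complete class under finite-dimensional constraints \citep{clerico2025optimality,clerico2026conditional}. Others exhibit particular gaps: betting is powerless against exchangeability \citep{ramdas2022testing}, and Gaffke's test for a bounded mean improves on the best constant bet \citep[see][]{ming2026triply}. The rest are first-order. On a finite alphabet, an adaptive choice of law from a closed convex set does not change the Stein exponent \citep{brandao2020adversarial}, and the optimal growth rate and sample size for a general i.i.d.\ null are identified by \citet{ram2026optimal} and \citet{degenne2026optimal}. Exact reductions to a simple null rest on the least favourable distributions of \citet{huber1965robust} and \citet{huber1973minimax}, recently applied to e-variables by \citet{saha2026optimal} and related to R\'enyi projections by \citet{vera2026finite}. In these works least favourability is a sufficient condition for the reduction. To our knowledge, it was not known to be necessary for the optimality of betting.

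We make three contributions. First, we prove that betting is lossless exactly when a least favourable likelihood ratio exists. Second, in that case we strengthen the equivalence of \citet{clerico2026time} from an equality of suprema to a stochastic domination of rejection times. This covers unbounded rewards and yields optimal policies. Third, for exponentially decaying rewards we obtain the optimal exponent for every null, and a projection principle with a sharp constant for convex nulls.

\paragraph{Paper structure.}
\Cref{sec:setting} sets up the problem, and \Cref{sec:markov} records a Markovian reduction that does not involve the reward. \Cref{sec:main} contains the main theorem. \Cref{sec:exp} treats exponentially decaying rewards, and \Cref{sec:examples} works out capacities and bounded means. Conventions and classical tools are collected in \Cref{app:notation}, the proofs in \Cref{app:proofs}, and the arguments for the examples in \Cref{app:examples}.

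\section{Testing-by-betting with a composite null}\label{sec:setting}
Let $\X$ be a standard Borel space, $\PR_0$ a non-empty set of probability measures on $\X$, and $\pi_1$ a simple alternative. We write $\Up[f]=\sup_{\pi\in\PR_0}\E_\pi[f]$. Throughout, we assume $\pi_1\ll\PR_0$: a set that is null under every $\pi\in\PR_0$ is null under $\pi_1$. This is the composite form of the assumption $\pi_1\ll\pi_0$ in \citet{clerico2026time}.\footnote{For \Cref{thm:main} it is no real restriction, provided that bets may be infinite, with $0\cdot\infty=\infty$. Let $N$ be null under all of $\PR_0$ and of maximal $\pi_1$-mass $1-s<1$. Every procedure may reject for free at its first visit to $N$, and then $\pi_1^\otimes(\tau>t)=s^t\,\pi_1(\cdot\mid N^c)^\otimes(\tau>t)$. So one can work with the conditional law.}

As in Neyman--Pearson theory, we allow randomisation. At round $t$ we see $Z_t=(X_t,U_t)$, where the $X_t$ are i.i.d.\ from some $\pi$ and the $U_t$ are independent uniforms on $[0,1]$. The law of the sequence is $\pi^\otimes$, and $\F_t=\sigma(Z^t)$. A \emph{test} of level $\alpha\in(0,1)$ is a stopping time $\tau\geq1$ with $\pi^\otimes(\tau<\infty)\leq\alpha$ for all $\pi\in\PR_0$. These are exactly the first times at which e-processes reach $\alpha^{-1}$, since $\alpha^{-1}\one_{\{\tau\leq t\}}$ is an e-process.

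A \emph{bet} is a Borel map $E:\X\times[0,1]\to\R_+$ with $\Up[E]\leq1$. We call it an \emph{e-variable} if it does not depend on $u$. A \emph{policy} $A^\infty$ is a sequence of Borel maps $e_t(z^{t-1},z)$, each a bet in $z$. Its wealth is $W_t=\prod_{k\leq t}e_k(Z^{k-1},Z_k)$, and its rejection time $\tau^{A^\infty}=\inf\{t:W_t\geq\alpha^{-1}\}$ has level $\alpha$ by Ville's inequality. A policy is \emph{Markov} if its bet at round $t$ has the form $a_t(W_{t-1},\,\cdot\,)$, with $a_t$ Borel.

A \emph{reward} is a non-increasing map $R:\{1,2,\dots,\infty\}\to[-\infty,\infty)$. Examples are the hard deadline $\one_{\{t\leq n\}}$, the exponential $e^{-t/T}$, and the loss $-t$. We compare
$$V(R,\alpha)=\sup_{\tau\text{ of level }\alpha}\E_{\pi_1^\otimes}[R(\tau)]\qquad\text{and}\qquad B(R,\alpha)=\sup_{A^\infty}\E_{\pi_1^\otimes}[R(\tau^{A^\infty})]\,.$$
Clearly $B\leq V$. We say that betting is \emph{lossless} if $B=V$ for all $R$ and $\alpha$.

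\section{Markovian reduction in law}\label{sec:markov}
With randomised bets, the passage to Markov policies can be made without reference to a reward. The argument is that of \citet{derman1966note}.

\begin{proposition}\label{prop:markov}
For every policy and level there is a Markov policy whose rejection time has the same law under $\pi_1^\otimes$.
\end{proposition}

So $B(R,\alpha)$ is a supremum over Markov policies for every reward, bounded or not. What remains is to compare betting with general tests.

\section{Composite-vs-simple case: equivalence with e-processes}\label{sec:main}
A measure $\pi'$ on $\X$ is \emph{effective} if $\int f\,\dd\pi'\leq\Up[f]$ for every Borel $f\geq0$. Equivalently, it gives mass at most one to every e-variable \citep{larsson2025numeraire}. An effective measure may have total mass below one.

Let $L:\X\to\R_+$ be Borel and $\pi_1$-almost surely positive, and put $\dd\pi_\star=L^{-1}\dd\pi_1$. We call $L$ a \emph{least favourable ratio} if
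\begin{align}
\pi(L>c)&\leq\pi_\star(L>c)&&\text{for all }\pi\in\PR_0\text{ and }c\geq0\,,\tag{L1}\label{L1}\\
\int f\,\dd\pi_\star^{\otimes n}&\leq\sup_{\pi\in\PR_0}\int f\,\dd\pi^{\otimes n}&&\text{for all }n\geq1\text{ and Borel }f:\X^n\to\R_+\,.\tag{L2}\label{L2}
\end{align}
Condition \eqref{L1} says that $L$ is stochastically largest under $\pi_\star$, and \eqref{L2} that no sample size separates $\pi_\star$ from the null. Both hold for $L=\dd\pi_1/\dd\pi_0$ if $\PR_0=\{\pi_0\}$, or more generally if $\pi_0\in\PR_0$ is least favourable in the sense of \citet{huber1973minimax}.

There is only one candidate for $L$. Indeed, \eqref{L1} makes $L$ an e-variable, and then \eqref{L2} with $n=1$ identifies it as a version of the numeraire of \citet{larsson2025numeraire}. For convex nulls, the numeraire always satisfies \eqref{L2} (\Cref{lemma:tensor}), so only \eqref{L1} has to be checked.

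\begin{theorem}\label{thm:main}
Let $\PR_0$ be any null and $\pi_1\ll\PR_0$.
\begin{enumerate}
\item[(a)] Suppose that a least favourable ratio $L$ exists. Then, for every $\alpha$ and every test $\tau$ of level $\alpha$, there is a Markov policy $a^\infty$ such that
$$\pi_1^\otimes(\tau^{a^\infty}\leq t)\geq\pi_1^\otimes(\tau\leq t)\qquad\text{for all }t\,.$$
If the law of $L$ under $\pi_1$ has no atoms, the policy is not randomised.
\item[(b)] Suppose that none exists. Then there is $\kappa>1$ such that, for every sufficiently large $n$, there are $\alpha_n\in(0,1)$ and a Borel set $\Gamma_n\subseteq\X^n$ with $\sup_{\pi\in\PR_0}\pi^{\otimes n}(\Gamma_n)\leq\alpha_n$ and, at level $\alpha_n$,
$$\inf_{A^\infty}\pi_1^\otimes(\tau^{A^\infty}>n)>\kappa\,\pi_1^{\otimes n}(\Gamma_n^c)\,.$$
\end{enumerate}
In particular, betting is lossless if and only if a least favourable ratio exists, and if and only if $B=V$ at all levels for infinitely many hard deadlines.
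\end{theorem}

For (a), we start from the conditional probability of rejection under $\pi_\star$, as in \citet{clerico2026time} and \citet{koning2025anytime}. Its increments need not be valid bets for $\PR_0$. We therefore rearrange each of them increasingly in $L$, keeping its law under $\pi_1$. This is the cost-efficient rearrangement of \citet{dybvig1988distributional}. It can only make the bet cheaper under $\pi_\star$, and by \eqref{L1} the new bet is valid for the whole null.

Part (b) is the harder direction. If \eqref{L1} fails, a null that adapts in the last round alone gains a constant factor against every bettor. A fixed null law cannot do so: the test can check that the empirical distribution is the one that the projection of $\pi_1$ would produce near the rejection threshold, and reject only in that case. Working with the Hellinger projection supplies, for free, the moments needed for a local limit theorem. Note that the test in (b) is not randomised, while the bettors that it beats may be.

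\begin{corollary}\label{cor:attain}
Suppose that a least favourable ratio exists. If $R$ is finite on the integers and $R(\infty)=\lim_tR(t)$, then $V(R,\alpha)$ is attained by a Markov policy. In particular, some Markov policy minimises $\E_{\pi_1^\otimes}[\tau]$ among all tests of level $\alpha$.
\end{corollary}

\section{Exponentially decaying reward}\label{sec:exp}
When no least favourable ratio exists, one may still hope for an asymptotic reduction to a simple null. We take $R(t)=e^{-t/T}$, and write $V(\alpha)$ and $B(\alpha)$ for the two values. For $\eta>0$, let
$$\psi_n(\eta)=\log\sup_E\E_{\pi_1^\otimes}[E^\eta]\,,\qquad\eta_n=\sup\{\eta>0:\psi_n(\eta)\leq n/T\}\,,\qquad\eta_\infty=\inf_n\eta_n\,,$$
where $E\geq0$ ranges over the functions of $Z^n$ with mean at most one under every null law, and $\sup\emptyset=0$. The bets $K\one_{\{u\leq1/K\}}$ show that $\psi_n=\infty$ on $(1,\infty)$, so $\eta_n\in[0,1]$.

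If $\eta\in(0,1)$ and $\psi_1(\eta)<\infty$, the supremum defining $\psi_1(\eta)$ is attained by an e-variable $E_\eta$, and
\begin{equation}\label{eq:renyi}
\psi_1(\eta)=\eta\min_{\pi'\text{ effective}}D_{1/(1-\eta)}(\pi_1\|\pi')\,,
\end{equation}
where $D_\xi(\pi_1\|\pi')=(\xi-1)^{-1}\log\E_{\pi_1}[(\dd\pi_1/\dd\pi')^{\xi-1}]$, or $\infty$ if $\pi_1\not\ll\pi'$. The minimum is attained by the \emph{R\'enyi projection} $\dd\pi_\eta=e^{-\psi_1(\eta)}E_\eta^{\eta-1}\dd\pi_1$ (see \Cref{lemma:power} and the lines after it). When $\psi_1(\eta)=1/T$, $E_\eta$ is the exponential-decay-optimal (EDO) bet of \citet{clerico2026time}.

\begin{theorem}\label{thm:exp}
As $\alpha\to0$, the following hold.
\begin{enumerate}
\item[(a)] For every null, $V(\alpha)=\alpha^{\eta_\infty+o(1)}$ and $B(\alpha)=\alpha^{\eta_1+o(1)}$. The second exponent is achieved by a constant bet that does not depend on $\alpha$.
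\item[(b)] For every convex null, $\eta_\infty=\eta_1$.
\item[(c)] Let $\PR_0$ be convex and let $\eta\in(0,1)$ solve $\psi_1(\eta)=1/T$. Suppose that, under $\dd\nu=E_\eta\,\dd\pi_\eta$, $\log E_\eta$ has finite mean and is not carried by any $h\mathbb Z$. Let $\Xi$ be the first strict ascending ladder height of the random walk with these increments, and $c_\gamma=(1-\E[e^{-\gamma\Xi}])/(\gamma\E[\Xi])$. Then
$$V(\alpha)\sim\frac{c_\eta}{c_1^\eta}\,\alpha^\eta\,,$$
while the constant bet $E_\eta$ earns $(c_\eta+o(1))\alpha^\eta$.
\end{enumerate}
\end{theorem}

The constant in (c) depends only on the pair $(\pi_\eta,\pi_1)$. Thus the R\'enyi projection is least favourable up to a factor $1+o(1)$, even when no exact least favourable ratio exists, and EDO collects the fraction $c_1^\eta$ of the optimum. By comparison, Proposition~3 of \citet{clerico2026time} locates $B(\alpha)$ within a constant factor, for a bounded EDO bet. Part (c) concerns all tests and allows unbounded bets, such as Gaussian ones.

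The block quantities $\psi_n$ are the power-utility analogues of those of \citet{ram2026optimal}. The upper bound in (c) is a Lagrangian optimal stopping argument, of the kind used for simple nulls by \citet{bonacorsi2026certified} and \citet{dubey2026pooling}. We solve the stopping problem by the method of \citet{darling1972optimal}.

\section{Two illustrative examples}\label{sec:examples}
\paragraph{Capacities.}
\Cref{thm:main} identifies the convex nulls for which betting is lossless whatever the alternative. Write $v(A)=\Up[\one_A]$.

\begin{corollary}\label{cor:choquet}
Let $\PR_0$ be convex. Betting is lossless against every $\pi_1\ll\PR_0$ if and only if $\Up[f]=\int_0^\infty v(f>c)\,\dd c$ for every bounded Borel $f\geq0$.
\end{corollary}

In other words, $\Up$ must be a Choquet integral. This is the condition that \citet{huber1973minimax} link to the existence of least favourable pairs for weakly compact families. It holds for a contamination neighbourhood of $\pi_0$, where $\Up[f]=(1-\varepsilon)\E_{\pi_0}[f]+\varepsilon\sup f$. It also holds for a quantile null $\{\pi:\pi(A)\leq p\}$, where $\Up[f]=p\sup f+(1-p)\sup_{A^c}f$.

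\paragraph{Testing a bounded mean.}
Let $\PR_0$ consist of the laws on $[0,1]$ with mean $m\in(0,1)$. This is the coin-betting setting, in which deadlines were studied by \citet{taga2026learning}.

\begin{corollary}\label{cor:mean}
Let $\pi_1$ have mean larger than $m$. Betting is lossless if and only if $\pi_1$ is carried by $\{0,b\}$ for some $b$.
\end{corollary}

So coin betting, although complete for the conditional null, is suboptimal for the i.i.d.\ null against all but these two-point alternatives. The gap can be visible after two rounds. Take $m=1/4$, $\pi_1$ uniform on $\{1/2,1\}$, and $\alpha=1/12$. The test that rejects on $(1,1)$, $(1,1/2)$ and $(1/2,1)$ is valid and has power $3/4$. No policy rejects within two rounds with probability above $2/3$.

\section{Discussion}
\Cref{thm:main} settles when betting is lossless against a simple alternative. Some limitations remain. The levels in part (b) depend on the deadline, and in general they cannot be prescribed: if $\pi_1$ is carried by a set $A$ with $v(A)\leq\alpha$, one bet rejects immediately at level $\alpha$, whether or not a least favourable ratio exists. Part (a) uses randomisation to break ties in $L$, whereas Theorem~2 of \citet{clerico2026time} needs none for a simple null.

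In \Cref{thm:exp}, only the exponent is obtained without assumptions, and we do not compute the leading constant of $B(\alpha)$ for a general composite null. Finally, it would be interesting to find the analogue of \Cref{thm:main} for a worst case over a composite alternative.

\appendix
\crefalias{section}{appendix}

\section{Notation and conventions}\label{app:notation}
In the proofs, $\Pp=\pi_1^\otimes$ and $\E$ is its expectation. We write $\E_\nu$ for expectations under i.i.d.\ draws from $\nu$, and $\|\cdot\|$ for the supremum distance between distribution functions. Given $L$, we set $\Lambda_t=\prod_{k\leq t}L(X_k)$. Setting an e-variable to zero on a $\pi_1$-null set preserves its validity and its law under $\pi_1$, and we do so freely. We use four classical results.

\emph{Hardy--Littlewood inequality.} If $\xi\geq0$ and $\xi'>0$ have quantile functions $q$ and $q'$, then $\E[\xi/\xi']\geq\int_0^1q(r)/q'(r)\,\dd r$.

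\emph{DKW inequality} \citep{massart1990tight}. The empirical distribution function of $n$ i.i.d.\ real variables is farther than $\delta$ from the true one with probability at most $2e^{-2n\delta^2}$.

\emph{Local limit theorem} \citep[Section~3.5]{durrett2019probability}. Let $G$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$, let $g$ be the density of $\mathcal N(0,\sigma^2)$ at zero, and let $s_n=n\mu+O(1)$. We call $G$ \emph{lattice} if it is carried by some $y_0+h\mathbb Z$, and we then take $h$ maximal. In that case, $\sqrt n\,G^{*n}(\{s_n\})\to gh$ whenever $s_n\in ny_0+h\mathbb Z$. Otherwise, $\sqrt n\,G^{*n}(s_n+I)\to g|I|$ for every bounded interval $I$.

\emph{Renewal theorem} \citep[Chapter~2]{woodroofe1982nonlinear}. Let a random walk have increments with finite positive mean, not carried by any $h\mathbb Z$. Its first strict ascending ladder height $\Xi$ has finite mean. As $b\to\infty$, its overshoot over $b$ converges in law to the density $x\mapsto\Pr(\Xi>x)/\E[\Xi]$, whose Laplace transform at $\gamma$ is $c_\gamma$.

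\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:markov}}
Let $\bar W_t$ be the wealth stopped at rejection. Choose a Borel map $\xi_t$ such that, for $U'$ uniform, $\xi_t(w,U')$ has the conditional law of $Z^{t-1}$ given $\bar W_{t-1}=w$. Split a uniform $u$ into two independent uniforms $(u',u'')$ and set $a_t(w,(x,u))=e_t(\xi_t(w,u'),(x,u''))$. This is a mixture of bets, hence a bet. By induction, the stopped wealth of this Markov policy has the law of $\bar W_t$ for each $t$. The claim follows, since rejection by time $t$ is the event $\{\bar W_t\geq\alpha^{-1}\}$.\qed

\subsection{Three lemmas on effective measures}
The first lemma is a case of standard utility duality \citep{kramkov1999asymptotic,larsson2025numeraire}. We include a proof.

\begin{lemma}\label{lemma:power}
Let $\eta\in\{-1\}\cup(0,1)$ and $\omega(a)=a^\eta/\eta$. If the supremum of $\E_{\pi_1}[\omega(E)]$ over e-variables is finite, it is attained. Any maximiser $E_\eta$ is $\pi_1$-almost surely positive, and $\dd\pi_\eta=E_\eta^{\eta-1}\dd\pi_1/\E_{\pi_1}[E_\eta^\eta]$ is effective. The last sentence does not require $\pi_1\ll\PR_0$.
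\end{lemma}
\begin{proof}
There is $c>0$ such that
$$\omega\Big(\frac{a+b}2\Big)-\frac{\omega(a)+\omega(b)}2\geq c\,(a^{\eta/2}-b^{\eta/2})^2\,.$$
Indeed, the ratio of the left side to the square is a positive continuous function of $a/b\in(0,1)$, with positive limits at both ends. So, for a maximising sequence $(E_k)$, the sequence $E_k^{\eta/2}$ is Cauchy in $L^2(\pi_1)$. Pass to an almost surely convergent subsequence and let $E_\eta=\liminf E_k$ pointwise. By Fatou's lemma, $\Up[E_\eta]\leq1$. Hence $\{E_\eta=\infty\}$ is $\pi_1$-null, and we set $E_\eta=0$ there. This gives a maximiser.

Let $E_\eta$ be any maximiser and $E$ any e-variable. As $\varepsilon\downarrow0$, the quotients $\varepsilon^{-1}[\omega((1-\varepsilon)E_\eta+\varepsilon E)-\omega(E_\eta)]$ increase, by concavity. They have non-positive mean, and for $\varepsilon\leq1/2$ they are at least $2[\omega(E_\eta/2)-\omega(E_\eta)]$, which is integrable. Monotone convergence with $E=1$ shows that $E_\eta>0$ almost surely. With a general $E$, it gives $\E_{\pi_1}[E_\eta^{\eta-1}(E-E_\eta)]\leq0$, that is, $\int E\,\dd\pi_\eta\leq1$.
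\end{proof}

For $\eta\in(0,1)$, Jensen's inequality shows that averaging a bet over $u$ can only increase $\E_{\pi_1}[E^\eta]$, so $E_\eta$ attains $\psi_1(\eta)$. If $\pi'$ is effective and $\ell=\dd\pi_1/\dd\pi'$, H\"older's inequality gives
$$\E_{\pi_1}[E_\eta^\eta]\leq\E_{\pi_1}[E_\eta/\ell]^\eta\,\E_{\pi_1}[\ell^{\eta/(1-\eta)}]^{1-\eta}\leq\E_{\pi_1}[\ell^{\eta/(1-\eta)}]^{1-\eta}\,,$$
with equality for $\pi'=\pi_\eta$. This proves \eqref{eq:renyi}.

The next lemma needs no topological assumption. For the logarithmic growth rate, related one-observation formulas are known for weakly compact convex nulls \citep{ram2026optimal} and for nulls given by finitely many constraints \citep{degenne2026optimal}.

\begin{lemma}\label{lemma:tensor}
If $\PR_0$ is convex, every effective measure $\pi_\star$ satisfies \eqref{L2}.
\end{lemma}
\begin{proof}
Given bounded Borel $f_1,\dots,f_k\geq0$ and $\varepsilon>0$, some $\pi\in\PR_0$ satisfies $\int f_j\,\dd\pi\geq\int f_j\,\dd\pi_\star-\varepsilon$ for all $j$. Otherwise, separation in $\R^k$ would give a non-negative combination $f$ of the $f_j$ with $\int f\,\dd\pi_\star>\Up[f]$.

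In \eqref{L2} we may take $f$ bounded and symmetric. Choose $\pi^{(1)},\dots,\pi^{(K)}\in\PR_0$ successively. To choose $\pi^{(j)}$, apply the first paragraph to the finitely many functions
$$x\mapsto\int f(x,\,\cdot\,)\,\dd\Big(\bigotimes_{i\in I}\pi^{(i)}\otimes\pi_\star^{\otimes(n-1-|I|)}\Big)\,,\qquad I\subseteq\{1,\dots,j-1\}\,,\quad|I|\leq n-1\,.$$
For $i_1<\dots<i_n$, replace the factors of $\pi^{(i_1)}\otimes\dots\otimes\pi^{(i_n)}$ by $\pi_\star$ one at a time, starting from the last. By Fubini's theorem, each replacement raises the integral of $f$ by at most $\varepsilon$. Hence the average $\bar\pi\in\PR_0$ of the $\pi^{(j)}$ satisfies
$$\int f\,\dd\bar\pi^{\otimes n}\geq\frac{K(K-1)\cdots(K-n+1)}{K^n}\Big(\int f\,\dd\pi_\star^{\otimes n}-n\varepsilon\Big)\,.$$
Let $K\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lemma:level}
Let $\dd\pi_\star=L^{-1}\dd\pi_1$ satisfy \eqref{L2}, and suppose that $\int E\,\dd\pi_\star=1$ for some e-variable $E$. Then every test of level $\alpha$ satisfies
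\begin{equation}\label{eq:budget}
\E[\one_{\{\tau<\infty\}}/\Lambda_\tau]\leq\alpha\,.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{L2} to $\sum_{t\leq n}\one_{\{\tau=t\}}\prod_{k=t+1}^nE(x_k)$, averaged over the uniforms. Its mean under $\pi^{\otimes n}$ is at most $\pi^\otimes(\tau\leq n)\leq\alpha$. Its integral under $\pi_\star^{\otimes n}$ is $\E[\one_{\{\tau\leq n\}}/\Lambda_\tau]$. Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Let $F$ be the distribution function of $L$ under $\pi_1$, and define the rank
$$\rk(x,u)=(1-u)F(L(x)-)+uF(L(x))\,.$$
Under $\pi_1$, the rank is uniform and $L=F^{-1}(\rk)$ almost surely. If $F$ is continuous, the rank does not depend on $u$.

\begin{lemma}\label{lemma:monotone}
Under \eqref{L1}, every non-decreasing $q:[0,1]\to[0,1]$ satisfies
$$\Up[\one_{\{L>0\}}q(\rk)]\leq\int_0^1\frac{q(r)}{F^{-1}(r)}\,\dd r\,.$$
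\end{lemma}
\begin{proof}
The average over $u$ of $\one_{\{L>0\}}q(\rk)$ is $\bar q(L)$, where $\bar q$ is non-decreasing and $\bar q(0)=0$. Its upper level sets have the form $\{L>c\}$ with $c\geq0$, or $\{L\geq c\}$ with $c>0$. Condition \eqref{L1} covers the former, and the latter by a monotone limit. Hence $\E_\pi[\bar q(L)]\leq\int\bar q(L)\,\dd\pi_\star=\E_{\pi_1}[q(\rk)/L]$ for every $\pi\in\PR_0$.
\end{proof}

Let $\tau$ have level $\alpha$. By \Cref{lemma:level} with $E=L$, it satisfies \eqref{eq:budget}, which is all that we shall use. Since $\E_{\pi_1}[1/L]\leq1$, the process $1/\Lambda_t$ is a $\Pp$-supermartingale. Put $M_0=\alpha$ and, for $t\geq1$,
$$M_t=\one_{\{\tau\leq t\}}+\one_{\{\tau>t\}}\,\E[\one_{\{\tau<\infty\}}\Lambda_t/\Lambda_\tau\mid\F_t]\,.$$
By optional stopping, $M_t\in[0,1]$. Moreover,
\begin{equation}\label{eq:onestep}
\E[M_t/L(X_t)\mid\F_{t-1}]\leq M_{t-1}\,.
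\end{equation}
For $t=1$ this is \eqref{eq:budget}. For $t>1$ it is an equality on $\{\tau\geq t\}$, and it reads $\E_{\pi_1}[1/L]\leq1$ on $\{\tau<t\}$.

Let $q_t(z,\,\cdot\,)$ be a jointly Borel version of the conditional quantile function of $M_t$ given $M_{t-1}=z$, extended monotonically to $[0,1]$. The variable $L(X_t)$ is independent of $M_{t-1}$. So the Hardy--Littlewood inequality and \eqref{eq:onestep} give
$$\int_0^1\frac{q_t(z,r)}{F^{-1}(r)}\,\dd r\leq z$$
for almost every $z$ under the law of $M_{t-1}$. Set $q_t(z,\,\cdot\,)=0$ for the remaining $z$. By \Cref{lemma:monotone},
$$a_t(w,\,\cdot\,)=\one_{\{L>0\}}\,\frac{q_t(\alpha w,\rk)}{\alpha w}$$
is a bet for each $w\in(0,\alpha^{-1}]$. We take $a_t(0,\,\cdot\,)=1$, noting that $q_t(0,\,\cdot\,)=0$ almost everywhere.

Under $\Pp$, the wealth of this Markov policy satisfies $\alpha W_t=q_t(\alpha W_{t-1},\rk(Z_t))$, where $\rk(Z_t)$ is uniform and independent of the past. By induction, $\alpha W_t$ has the law of $M_t$. Therefore
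$$\Pp(\tau^{a^\infty}\leq t)\geq\Pp(\alpha W_t=1)=\Pp(M_t=1)\geq\Pp(\tau\leq t)\,.$$
If $F$ is continuous, the bets do not depend on $u$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
We first show that a small perturbation of the increments cannot make a random walk more concentrated at its centre. Put $f_0(y)=e^{-y}\one_{\{y\geq0\}}$.

\begin{lemma}\label{lemma:local}
Let $G$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and let $G_n\to G$ weakly. If $G$ is lattice, suppose that every $G_n$ is carried by the same set $y_0+h\mathbb Z$. Then $\sup_sG_n^{*n}([s,s+1])=O(n^{-1/2})$ and, for $b_n=n\mu+O(1)$,
$$\int f_0(s-b_n)\,\dd G_n^{*n}(s)\leq\int f_0(s-b_n)\,\dd G^{*n}(s)+o(n^{-1/2})\,.$$
\end{lemma}
\begin{proof}
In this proof $\pi$ is the usual constant. Let $\Delta_n$ and $\Delta$ be differences of two independent draws from $G_n$ and from $G$. The characteristic function of $G_n$ satisfies
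$$|\widehat G_n(\theta)|^n\leq\exp\big(-\tfrac n2\,\E[1-\cos(\theta\Delta_n)]\big)\,.$$
By Skorokhod's representation and Fatou's lemma, $\limsup_n|\widehat G_n(t/\sqrt n)|^n\leq e^{-\sigma^2t^2/2}$ for each $t$. Choose $A$ with $\E[\Delta^2;|\Delta|<A]>0$. For $|\theta|\leq1/A$ and $n$ large,
$$\E[1-\cos(\theta\Delta_n)]\geq\tfrac14\theta^2\,\E[\Delta_n^2;|\Delta_n|<A]\geq c\,\theta^2$$
for some $c>0$. Fix $K$, equal to $\pi/h$ in the lattice case and arbitrary otherwise. On $1/A\leq|\theta|\leq K$, $\widehat G_n\to\widehat G$ uniformly and $|\widehat G|$ is bounded away from one. The reverse Fatou lemma therefore gives
\begin{equation}\label{eq:fourier}
\frac1{2\pi}\int_{-K}^K|\widehat G_n(\theta)|^n\,\dd\theta\leq\frac{g+o(1)}{\sqrt n}\,.
\end{equation}

In the lattice case, Fourier inversion and \eqref{eq:fourier} bound every atom of $G_n^{*n}$ by $(gh+o(1))/\sqrt n$. Otherwise, fix $\varepsilon>0$. Add to the sum an independent variable that has a compactly supported characteristic function and lies in $[-\varepsilon,\varepsilon]$ with probability at least $1-\varepsilon$ (a rescaled Fej\'er kernel). By \eqref{eq:fourier}, the result has density at most $(g+o(1))/\sqrt n$. Hence
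$$(1-\varepsilon)\sup_sG_n^{*n}([s,s+\ell])\leq(\ell+2\varepsilon)(g+o(1))/\sqrt n\,.$$
In both cases the first claim follows, and the local limit theorem gives, for each $\ell>0$,
$$G_n^{*n}([b_n,b_n+\ell])\leq G^{*n}([b_n,b_n+\ell])+o(n^{-1/2})\,.$$
Since $f_0=\int_0^\infty e^{-\ell}\one_{[0,\ell]}\,\dd\ell$, it remains to integrate over $\ell$. The first claim provides the domination needed for the reverse Fatou lemma.
\end{proof}

\paragraph{Step 1: the Hellinger projection.}
By \Cref{lemma:power} with $\eta=-1$, some e-variable $H$ minimises $\E_{\pi_1}[1/H]$. Call the minimum $\rho\in(0,1]$, and set
$$L=\rho H^2\,,\qquad\dd\pi_\star=L^{-1}\dd\pi_1\,,\qquad\dd\nu=H\,\dd\pi_\star\,.$$
Then $\pi_\star$ is effective, $\nu$ is a probability measure, and $\dd\pi_1=\rho H\,\dd\nu$. Let $Y=\log H$ and $S_n=\sum_{k\leq n}Y(X_k)$, so that
$$\dd\pi_1^{\otimes n}=\rho^ne^{S_n}\,\dd\nu^{\otimes n}\,,\qquad\Lambda_n=\rho^ne^{2S_n}\,.$$
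We have $\E_\nu[e^Y]=1/\rho$ and $\E_\nu[e^{-Y}]\leq1$. So the law $G$ of $Y$ under $\nu$ has a mean $\mu\geq0$ and a finite variance $\sigma^2$. If $G$ is a point mass, or lattice, we set $H=0$ wherever $Y$ lies outside that point, or outside $y_0+h\mathbb Z$.

For $b=n\mu+O(1)$, to be chosen below, define $\lambda_n=\rho^ne^{2b}$, $N_n=\rho^ne^b/\sqrt n$, and
\begin{equation}\label{eq:beta}
\beta_n=\E[\min(1,\lambda_n/\Lambda_n)]=\Pp(S_n<b)+\rho^ne^b\,\E_\nu[f_0(S_n-b)]=\rho^ne^b\,\E_\nu[e^{-|S_n-b|}]\,.
\end{equation}
For some $c_0>0$ and all large $n$, $\beta_n\geq c_0N_n$. This is the local limit theorem if $\sigma>0$, and is immediate if $\sigma=0$. If $\sigma>0$, \Cref{lemma:local} with $G_n=G$ also gives $\beta_n=O(N_n)$.

\paragraph{Step 2: a bound for every policy.}
For $\lambda>0$, let
$$d(\lambda)=\inf_\varphi\big\{\E_{\pi_1}[1-\varphi]+\lambda\Up[\varphi]\big\}\,,\qquad d_\star(\lambda)=\E_{\pi_1}[\min(1,\lambda/L)]\,,$$
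where $\varphi:\X\to[0,1]$ is Borel. Both functions are concave, hence continuous. Since $\pi_\star$ is effective, $d\geq d_\star$.

Take any policy at level $\alpha$, with rejection time $\tau$ and stopped wealth $\bar W_t$. Given $Z^{n-1}$, let $\varphi$ be the average of $\one_{\{\tau\leq n\}}$ over $u_n$. As $\one_{\{\tau\leq n\}}\leq\alpha\bar W_n$, we have $\Up[\varphi]\leq\alpha\bar W_{n-1}$. Therefore
$$\Pp(\tau>n\mid\F_{n-1})+\frac{\lambda_n}{\Lambda_{n-1}}\,\alpha\bar W_{n-1}\geq d\Big(\frac{\lambda_n}{\Lambda_{n-1}}\Big)\,.$$
Since $\pi_\star$ is effective, $\bar W_t/\Lambda_t$ is a $\Pp$-supermartingale. Also, $\E[d_\star(\lambda_n/\Lambda_{n-1})]=\beta_n$. Taking expectations, we obtain
\begin{equation}\label{eq:bettor}
\Pp(\tau>n)+\lambda_n\alpha\geq\beta_n+\E[(d-d_\star)(\lambda_n/\Lambda_{n-1})]\,.
\end{equation}

\paragraph{Step 3: the case $d\neq d_\star$.}
Here $\sigma>0$. Otherwise $H=1/\rho$ on a set $A$ of full $\pi_1$-measure, so $v(A)\leq\rho$, and the choices $\varphi=0$ and $\varphi=\one_A$ give $d(\lambda)\leq\min(1,\lambda\rho)=d_\star(\lambda)$.

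By continuity, $(d-d_\star)(\rho e^{-2y})$ is bounded below by a positive constant for $y$ in some bounded open interval $J$. Choose $b=n\mu+O(1)$ so that, in the lattice case, $b+J$ meets $(n-1)y_0+h\mathbb Z$. We have $\lambda_n/\Lambda_{n-1}=\rho e^{-2(S_{n-1}-b)}$. So the last term of \eqref{eq:bettor} is at least a positive constant times $\rho^ne^b\,\nu^\otimes(S_{n-1}-b\in J)$. By the local limit theorem, there is $c'>0$ such that, for large $n$, every $\alpha$ and every policy,
\begin{equation}\label{eq:gap}
\Pp(\tau>n)+\lambda_n\alpha\geq\beta_n+c'N_n\,.
\end{equation}

We now build the test. Let $C_n$ be the event that the empirical distribution function of $Y(X_1),\dots,Y(X_n)$ is within $n^{-1/4}$ of $G$, and set
$$\Gamma_n=\big(\{S_n\geq b\}\cap C_n\big)\cup\{S_n\geq b+\log n\}\,.$$
A change of measure and the DKW inequality give
\begin{equation}\label{eq:miss}
\Pp(\Gamma_n^c)\leq\Pp(S_n<b)+n\rho^ne^b\,\nu^\otimes(C_n^c)=\Pp(S_n<b)+o(N_n)\,.
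\end{equation}

To bound the level, fix $\pi\in\PR_0$. Markov's inequality gives $\pi^\otimes(S_n\geq b+\log n)\leq e^{-b}/n$. The measure $H\,\dd\pi$ has mass at most one. If it vanishes, then $\pi^{\otimes n}(\Gamma_n)=0$. Otherwise, let $G_\pi$ be the law of $Y$ under its normalisation. Then
$$\pi^\otimes(\{S_n\geq b\}\cap C_n)\leq e^{-b}\,\E_{G_\pi}[f_0(S_n-b);C_n]\,,$$
where the increments on the right are i.i.d.\ from $G_\pi$. If $\|G_\pi-G\|>2n^{-1/4}$, this expectation is at most $2e^{-2\sqrt n}$, by the DKW inequality. For the remaining $\pi$, it is at most $\E_\nu[f_0(S_n-b)]+o(n^{-1/2})$ uniformly, by \Cref{lemma:local} applied to a sequence of near-worst choices of $\pi$. Hence, for some positive $\varepsilon_n\to0$, $\Gamma_n$ has level
$$\alpha_n=e^{-b}\big(\E_\nu[f_0(S_n-b)]+\varepsilon_n/\sqrt n\big)\,.$$
Since $\mu\geq0$, we have $\alpha_n=O(n^{-1/2})$, so $\alpha_n\in(0,1)$ for large $n$.

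By \eqref{eq:beta} and \eqref{eq:miss}, $\Pp(\Gamma_n^c)+\lambda_n\alpha_n\leq\beta_n+o(N_n)$. Comparing with \eqref{eq:gap} at level $\alpha_n$, we find
$$\inf_{A^\infty}\Pp(\tau^{A^\infty}>n)\geq\Pp(\Gamma_n^c)+c'N_n/2$$
for large $n$. As $\Pp(\Gamma_n^c)=O(N_n)$, the claim follows.

\paragraph{Step 4: the case $d=d_\star$.}
We first show that a version of $L$ satisfies \eqref{L1}. Fix $c>0$ with $\pi_1(L=c)=0$, and a minimising sequence $(\varphi_k)$ for $d(c)$. The excess of its objective over $d_\star(c)$ equals
$$\E_{\pi_1}\big[\,|1-c/L|\,|\varphi_k-\one_{\{L>c\}}|\,\big]+c\Big(\Up[\varphi_k]-\int\varphi_k\,\dd\pi_\star\Big)\,.$$
Both terms are non-negative, so both tend to zero. Along a subsequence, $\varphi_k\to\one_{\{L>c\}}$ $\pi_1$-almost surely, and then $\Up[\varphi_k]\to\pi_\star(L>c)$. By Fatou's lemma, $A_c=\{\varphi_k\to1\}$ satisfies $v(A_c)\leq\pi_\star(L>c)$. The set $\{L>c\}\setminus A_c$ is $\pi_1$-null. Set $L=0$ on the union of these null sets, over a countable dense family of such $c$. Then \eqref{L1} holds on that family, and for all $c\geq0$ by right-continuity.

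Since no least favourable ratio exists, \eqref{L2} must fail for some sample size $m$. Apply the last part of \Cref{lemma:power} to the null $\{\pi^{\otimes m}:\pi\in\PR_0\}$ and the alternative $\pi_1^{\otimes m}$. It shows that $\prod_{k\leq m}H(x_k)$ is not optimal. So some e-variable $E$ for this null has $\rho'=\E[1/E]<\rho^m$.

Let $\Pi_n$ be the product of $E$ over $\lfloor n/m\rfloor$ disjoint blocks. Take $b=n\mu$, $\alpha_n=e^{-b}/n$ and $\Gamma_n=\{\Pi_n\geq1/\alpha_n\}$. By Markov's inequality, $\Gamma_n$ has level $\alpha_n$ and
$$\Pp(\Gamma_n^c)\leq ne^b(\rho')^{\lfloor n/m\rfloor}=o(N_n)\,.$$
Also $\lambda_n\alpha_n=N_n/\sqrt n$. So \eqref{eq:bettor} gives $\Pp(\tau>n)\geq c_0N_n/2$ for every policy and large $n$. This proves (b).

Finally, (a) gives $B=V$ for every reward, and (b) gives $B<V$ at level $\alpha_n$ for every large hard deadline $n$. This is the last sentence of the theorem.\qed

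\subsection{Proof of Corollary~\ref{cor:attain}}
Let $(\tau_k)$ be a maximising sequence and $p_t^k=\Pp(\tau_k=t\mid X^t)$. Along a subsequence, $p_t^k\to p_t$ weak-$*$ in $L^\infty(\pi_1^{\otimes t})$ for every $t$. Then $p_t\geq0$ and $\sum_tp_t\leq1$. As $1/\Lambda_t$ is integrable, \eqref{eq:budget} gives $\sum_t\E[p_t/\Lambda_t]\leq\alpha$. So $\tau=\inf\{t:p_1+\dots+p_t\geq U_1\}$ satisfies \eqref{eq:budget}, and $\Pp(\tau>t)=\lim_k\Pp(\tau_k>t)$. Since
$$\E[R(\tau)]=R(1)-\sum_{t\geq1}\big(R(t)-R(t+1)\big)\Pp(\tau>t)\,,$$
Fatou's lemma gives $\E[R(\tau)]\geq V(R,\alpha)$. The proof of \Cref{thm:main}(a) used only \eqref{eq:budget}, so it turns $\tau$ into an optimal Markov policy.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}
\paragraph{Part (a).}
We have $\psi_n\geq0$, and $\psi_n(\eta)/\eta$ is non-decreasing by Jensen's inequality. Let $0<\eta<\eta'<\eta_\infty$, so that $\psi_n(\eta)\leq(\eta/\eta')n/T$ for all $n$. For a test of level $\alpha$, the variable $\alpha^{-1}\one_{\{\tau=n\}}$ is admissible in the definition of $\psi_n$. Hence $\Pp(\tau=n)\leq\alpha^\eta e^{\psi_n(\eta)}$, and summing over $n$ gives $V(\alpha)=O(\alpha^\eta)$. If $0<\eta<\eta_1$, then $e^{-t/T}W_t^\eta$ is a supermartingale for every policy, so $B(\alpha)\leq\alpha^\eta$.

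Conversely, let $\eta>\eta_n$. By truncation, some admissible $E\leq\Phi<\infty$ has $\E[E^\eta]>e^{n/T}$. Let $\Pi_k$ be its product over $k$ consecutive blocks, and reject at the first time $\tau=kn$ with $\Pi_k\geq\alpha^{-1}$. The process $e^{-kn/T}\Pi_k^\eta$ is a submartingale, and $\Pi_k\leq\Phi/\alpha$ up to rejection. As in Proposition~3 of \citet{clerico2026time}, optional stopping gives
\begin{equation}\label{eq:lower}
\E[e^{-\tau/T}]\geq(\alpha/\Phi)^\eta\,.
\end{equation}
This proves both exponents, since the test is a policy when $n=1$.

For the last claim it suffices to find one bet $E$ with $\E[E^\eta]>e^{1/T}$ for all $\eta>\eta_1$, because \eqref{eq:lower} then applies to its truncations. Suppose first that $\psi_1=\infty$ on $(\eta_1,\infty)$. Choose bets $E^{(k)}$ with $\E[(2^{-k}E^{(k)})^{\eta_1+1/k}]>e^{1/T}$, and take $E=\sum_{k\geq1}2^{-k}E^{(k)}$, set to zero where infinite. Otherwise, $\psi_1$ is finite and convex on an interval extending beyond $\eta_1$, with $\psi_1(0+)=0$. Then $\eta_1\in(0,1)$ and $\psi_1(\eta_1)=1/T$, and we take $E=E_{\eta_1}$. In both cases Jensen's inequality concludes.

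\paragraph{Part (b).}
Let $0<\eta<\eta_1$, $\dd\nu=E_\eta\,\dd\pi_\eta$ and $S_t=\sum_{k\leq t}\log E_\eta(X_k)$. For $E$ admissible in the definition of $\psi_n$, Jensen's inequality and \Cref{lemma:tensor} give
$$\E[E^\eta]=e^{n\psi_1(\eta)}\,\E_\nu[(Ee^{-S_n})^\eta]\leq e^{n\psi_1(\eta)}\,\E_\nu[Ee^{-S_n}]^\eta\leq e^{n\psi_1(\eta)}\leq e^{n/T}\,.$$
Hence $\eta_n\geq\eta_1$ for all $n$.

\paragraph{Part (c), upper bound.}
Keep the notation of part (b), now with $\psi_1(\eta)=1/T$. Let $G$ be the law of $\log E_\eta$ under $\nu$. It is not the point mass at zero and $\E_\nu[1/E_\eta]\leq1$, so its mean is positive. Write $\zeta_b=\inf\{t:S_t>b\}$ and $O_b=S_{\zeta_b}-b$. For any stopping time, a change of measure gives
$$\E[e^{-\tau/T}]=\E_\nu[e^{-\eta S_\tau};\tau<\infty]\,,\qquad\ell(\tau):=\E[e^{-\tau/T}e^{-(1-\eta)S_\tau};\tau<\infty]=\E_\nu[e^{-S_\tau};\tau<\infty]\,.$$
By \Cref{lemma:tensor,lemma:level} applied to $\pi_\eta$, every test of level $\alpha$ has $\ell(\tau)\leq\alpha$. By the renewal theorem,
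\begin{equation}\label{eq:renewal}
\E[e^{-\zeta_b/T}]\sim c_\eta e^{-\eta b}\,,\qquad\ell(\zeta_b)\sim c_1e^{-b}\,.
\end{equation}
The rejection time of the constant bet lies between $\zeta_{b-\varepsilon}$ and $\zeta_b$, for $b=\log(1/\alpha)$ and any $\varepsilon>0$. This gives its reward.

Let $K$ be independent of the data with $\Pp(K>t)=e^{-t/T}$. Put $\bar S=\max_{0\leq t<K}S_t$ and $f(s)=1-e^{-(1-\eta)(s-b)}$, where $b>0$. By the strong Markov property and the lack of memory of $K$,
$$\E\Big[f\Big(\max_{\tau\leq t<K}S_t\Big);\tau<K\Big]=\E[e^{-\tau/T}]-\lambda\,\ell(\tau)\,,\qquad\lambda=\E[e^{-(1-\eta)(\bar S-b)}]>0\,.$$
As $f$ is increasing and vanishes at $b$, the left side is at most $\E[\max(f(\bar S),0)]$, with equality for $\tau=\zeta_b$. So $\ell(\tau)\leq\ell(\zeta_b)$ implies $\E[e^{-\tau/T}]\leq\E[e^{-\zeta_b/T}]$. Take $b=\log(c_1/\alpha)-\varepsilon$. By \eqref{eq:renewal}, $\ell(\zeta_b)\geq\alpha$ for small $\alpha$, and so $\limsup V(\alpha)/\alpha^\eta\leq e^{\eta\varepsilon}c_\eta/c_1^\eta$. Let $\varepsilon\to0$.

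\paragraph{Part (c), lower bound.}
Fix $\varepsilon>0$. Choose $A$ such that, for all $r\geq A$ and $\gamma\in\{\eta,1\}$,
$$|\E_\nu[e^{-\gamma O_r}]-c_\gamma|\leq\varepsilon\,,\qquad\nu^\otimes(O_r>A)\leq\varepsilon\,.$$
Choose $k$ with $\nu^\otimes(\zeta_{2A}>k)\leq\varepsilon$. Let $\delta=\varepsilon/(8k^2)$, and choose $m$ with $2e^{-2m\delta^2}\leq\varepsilon$. Put $a=b-2A$. Let $C$ be the event that $\zeta_a>m$, that $O_a\leq A$, and that the empirical distribution function of the first $m$ increments is within $\delta$ of $G$. Our test rejects at $\zeta_b$ on $C$, and never otherwise. For large $b$, $\nu^\otimes(C^c)\leq3\varepsilon$, so its reward is at least $e^{-\eta b}(c_\eta-4\varepsilon)$.

Fix $\pi\in\PR_0$. If $E_\eta\,\dd\pi$ vanishes, the test never rejects. Otherwise, let $G_\pi$ be the law of $\log E_\eta$ under its normalisation. As in Step 3 above, the rejection probability is at most
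$$e^{-b}\,\E_{G_\pi}[e^{-O_b};C,\ \zeta_b<\infty]\,.$$
If $\|G_\pi-G\|>2\delta$, this expectation is at most $\varepsilon$, by the DKW inequality. Otherwise, the strong Markov property at $\zeta_a$ bounds it by $\sup_{r\in[A,2A]}\E_{G_\pi}[e^{-O_r};\zeta_r<\infty]$.

In this second case, the two laws give any interval masses that differ by at most $4\delta$. Exchanging one coordinate at a time, the probabilities of a convex event in $t$ increments differ by at most $4\delta t$. The events $\{\zeta_r=t,\ O_r\leq x\}$ and $\{\zeta_r>k\}$ are convex. Integrating the former against $e^{-x}\dd x$ and summing over $t\leq k$, we get
$$\E_{G_\pi}[e^{-O_r};\zeta_r<\infty]\leq\E_\nu[e^{-O_r}]+4\delta k^2+\varepsilon+4\delta k\leq c_1+3\varepsilon\,.$$
So the test has level $\alpha$ if $e^{-b}(c_1+3\varepsilon)=\alpha$. This gives $\liminf V(\alpha)/\alpha^\eta\geq(c_\eta-4\varepsilon)/(c_1+3\varepsilon)^\eta$. Let $\varepsilon\to0$.\qed

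\section{Details for the examples}\label{app:examples}
\subsection{Capacities}
We prove \Cref{cor:choquet}. Suppose that the identity holds. By monotone convergence, it extends to unbounded $f$. Take $H$, $L$ and $\pi_\star$ from Step~1 above. Then
$$1\geq\Up[H]=\int_0^\infty v(H>c)\,\dd c\geq\int_0^\infty\pi_\star(H>c)\,\dd c=1\,.$$
The two integrands are ordered and right-continuous, so they coincide. This is \eqref{L1} for $L=\rho H^2$, and \eqref{L2} follows from \Cref{lemma:tensor}.

Conversely, suppose that betting is lossless against every alternative. The inequality $\Up[f]\leq\int_0^\infty v(f>c)\,\dd c$ always holds. For the reverse one, it suffices to treat $f=\sum_{j=1}^ka_j\one_{A_j}$, with $a_j\geq0$ and $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_k=\X$. Fix $\varepsilon\in(0,1)$. Choose $\pi^{(j)}\in\PR_0$ with $\pi^{(j)}(A_j)\geq v(A_j)-\varepsilon$, and let $\bar\pi$ be their average. Let $\pi_1$ have $\bar\pi$-density proportional to $\varepsilon^j$ on $A_j\setminus A_{j-1}$. By \Cref{thm:main}, it has a least favourable ratio $L$.

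Let $\varphi_j$ be the average over $u$ of $\one_{\{L>0\}}\one_{\{\rk>1-\pi_1(A_j)\}}$. \Cref{lemma:monotone} and the Hardy--Littlewood inequality give $\Up[\varphi_j]\leq\pi_\star(A_j)$. Since $\E_{\pi_1}[\varphi_j]=\pi_1(A_j)$, we have $\E_{\pi_1}[(1-\varphi_j)\one_{A_j}]\leq\pi_1(A_j^c)$. By the choice of $\pi_1$, it follows that $\E_{\bar\pi}[(1-\varphi_j)\one_{A_j}]\leq\varepsilon$. Hence
$$\pi_\star(A_j)\geq\E_{\pi^{(j)}}[\varphi_j]\geq v(A_j)-(k+1)\varepsilon\,.$$
Finally, $\Up[f]\geq\int f\,\dd\pi_\star\geq\sum_ja_j\big(v(A_j)-(k+1)\varepsilon\big)$. Let $\varepsilon\to0$.\qed

\subsection{Bounded mean}
We prove \Cref{cor:mean}. For $b\in(m,1]$, let $\pi^b\in\PR_0$ put mass $m/b$ on $b$ and the rest on $0$. If $\pi_1$ is carried by $\{0,b\}$, take $L=\dd\pi_1/\dd\pi^b$ on $\{0,b\}$ and $L=0$ elsewhere. Then $L(b)>L(0)$, and every null law gives $\{b\}$ mass at most $m/b$. This yields \eqref{L1}, while \eqref{L2} holds because $\pi_\star\leq\pi^b$.

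Conversely, let $L$ be least favourable. Every e-variable for this null is dominated by an affine one, $E(x)=1+\theta(x-m)$ \citep{clerico2025optimality}. Since $\int E\,\dd\pi_\star\leq1=\int L\,\dd\pi_\star$, we get $L=E$ $\pi_1$-almost surely. Moreover, $\theta>0$. Indeed, $\theta<0$ would give $\E_{\pi_1}[1/L]>1$ by Jensen's inequality, and $\theta=0$ would give $\pi_\star=\pi_1$, contradicting $\int x\,\dd\pi_\star\leq m$. Pick $b>m$ with $L(b)=E(b)$. By \eqref{L1} and Markov's inequality,
$$\frac mb\leq\pi^b\big(L\geq L(b)\big)\leq\pi_\star\big(L\geq L(b)\big)=\pi_\star([b,1])\leq\frac1b\int x\,\dd\pi_\star\leq\frac mb\,.$$
Equality in Markov's inequality forces $\pi_\star$, and hence $\pi_1$, to be carried by $\{0,b\}$.\qed

For the two-round example, let a null law give masses $p$ and $q$ to $1$ and $1/2$. Then $q\leq1/2-2p$, so the test rejects with probability $p^2+2pq\leq p-3p^2\leq1/12$. On the other hand, validity under $\pi^{1/2}$ and $\pi^1$ shows that the average over $u$ of any bet is at most $4x$ at $x\in\{1/2,1\}$. So a policy rejects within two rounds with probability at most
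$$\E[\min(1,16\alpha X_1X_2)]=\tfrac14\big(1+\tfrac23+\tfrac23+\tfrac13\big)=\tfrac23\,.$$

\end{document}
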